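\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathcal X}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\def\conn{\mathbin{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\title{On superslice knots, without periodic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reprove Ruberman's theorem that certain doubly slice knots with Alexander polynomial one are not smoothly superslice, replacing gauge theory on end-periodic manifolds by an infinite descent on the energy of instantons.
\end{abstract}
\maketitle

\section{Introduction}
In~\cite{ruberman}, Ruberman settled a question of Livingston and Meier on {\em superslice knots}. A knot in $S^3$ is superslice~\cite{brakes} when it bounds a disk in $B^4$ whose double is an unknotted sphere in $S^4$. It is {\em doubly slice} when it is the equatorial cross-section of some unknotted sphere. Unless we say otherwise, manifolds and embeddings are smooth.

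\begin{question}[{after \cite[Problem 4.6]{livingston-meier}}]
Can a slice knot with Alexander polynomial $1$ fail to be superslice?
\end{question}

If locally flat disks are allowed, it cannot~\cite{livingston-meier}. This note gives a simpler proof of the theorem that answers the smooth question.

\begin{theorem}[Ruberman]\label{T:main}
Let $J$ be a knot with $\Delta_J(t)=1$. Assume that its $k$-fold cyclic branched cover $Y=\Sigma_k(J)$ bounds a compact, simply connected $4$-manifold $W$ with definite, non-diagonalizable intersection form. Then $J\conn -J$ is doubly slice and is not superslice.
\end{theorem}

By an argument of Akbulut, the hypotheses hold with $k=2$ for the positive Whitehead double of the trefoil; see~\cite{cochran-gompf,ruberman}. The condition on $\Delta_J$ makes $Y$ a homology sphere. Reversing orientations if necessary, we take $W$ to be negative definite.

The difficulty is to exclude a simply connected homology cobordism from $Y$ to itself. Ruberman does this by quoting Taubes' diagonalization theorem~\cite{taubes}, which rests on a Fredholm theory and a moduli theory for manifolds with periodic ends. One can now quote instead the work of Daemi~\cite[Theorems 3 and 5]{daemi} or of Nozaki, Sato and Taniguchi~\cite{nst}. These rest on filtered instanton Floer homology, and so on perturbations of the Chern--Simons functional and on gluing theory. We exclude the cobordism directly, with no periodic ends, Floer homology, gluing, or orientations of moduli spaces. The analytic input is Uhlenbeck compactness and the basic theory of the unperturbed instanton equation on a manifold with a product end, with trivial limit. It is stated in (A)--(C) below, and it holds whether or not the cobordism is simply connected.

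Several ideas are borrowed. The use of an $\SO(3)$ moduli space with a single reducible is due to Fintushel and Stern~\cite{fs1,fs2}, and was developed for manifolds with boundary by Fr{\o}yshov~\cite{froyshov}. Our lattice vector, and the method of cutting down by $w_2$ of the base-point bundle, can be found in Scaduto's account~\cite{scaduto}. The principle that a simply connected cobordism costs a definite amount of energy underlies the strict inequalities of~\cite{daemi,nst}, which are the closest earlier work. What we add is a descent that applies this principle to individual instantons, so that no invariant has to be constructed.

We begin with the topology. The cobordism in the first lemma is the one built in~\cite{ruberman}; a retraction takes the place of the pushout and homology arguments given there.

\begin{lemma}\label{L:cob}
If $J\conn -J$ is superslice, there is a simply connected homology cobordism $C$ from $Y$ to $Y$.
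\end{lemma}
\begin{proof}
Let $V$ be the $k$-fold cyclic cover of $B^4$ branched along a slice disk with unknotted double. The double of $V$ is a cyclic branched cover of an unknotted sphere, so it is $S^4$. Folding retracts this double onto $V$. Deleting a point outside $V$, we see that $V$ is a retract of $\R^4$, hence contractible. Attach a $3$-handle along the summing sphere in $\partial V=Y\conn -Y$. The result $C$ is homotopy equivalent to $S^3$, and either component of $\partial C=Y\sqcup -Y$ generates $H_3(C)$.
\end{proof}

For the next three lemmas, suppose that such a $C$ exists. Fix a metric on $Y$, and metrics on $W$ and $C$ that are products near the boundary. If $X$ has end $[0,\infty)\times Y$, let $X_{\le R}$ be the complement of $(R,\infty)\times Y$, and put
$$
X[n]=X_{\le n}\cup C\cup\big([0,\infty)\times Y\big),\qquad n=1,2,\dots.
$$
Let $\X$ be the countable family of Riemannian manifolds obtained from $W\cup([0,\infty)\times Y)$ by finitely many of these operations. Each $X\in\X$ is simply connected, and $W\subset X$ is a homology equivalence.

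Give $H^2(W;\Z)$ the norm $|x|^2=-x\cdot x$. Splitting off vectors of norm one writes it as $\Z^r\oplus\Lambda$, where $\Lambda\ne0$ has no such vectors. Let $e$ be a shortest nonzero vector of $\Lambda$, and put $m=|e|^2\ge2$. Then
\begin{equation}\label{E:short}
x\equiv e \pmod 2\quad\text{and}\quad |x|^2\le m\qquad\text{imply}\qquad x=\pm e.
\end{equation}
Indeed, the $\Lambda$-component of $x$ is nonzero because $e\notin2\Lambda$, so $x\in\Lambda$ and $|x|^2=m$. The vectors $(e\pm x)/2\in\Lambda$ have squared norms adding up to $m$, so one of them is zero.

An {\em instanton} on $X\in\X$ will mean an anti-self-dual (ASD) connection $A$ of finite energy on an $\SO(3)$ bundle $E$ with $w_2(E)|_W=e \bmod 2$. The energy $\kappa(A)$ is the multiple of $\int|F_A|^2$ that would equal $-p_1/4$ on a closed manifold. We call $A$ {\em asymptotically trivial} if its translates along the end converge, modulo gauge, to the trivial connection. Since $\pi_1(X)=1$, either $A$ has holonomy $\SO(3)$ and is {\em irreducible}, or it preserves a splitting $E=L\oplus\R$ with $L$ a complex line bundle. Here are the standard facts that we use. A convenient summary is~\cite[\S2]{hedden-kirk}.

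\begin{enumerate}
\item[(A)] {\em Uhlenbeck compactness} \cite[\S4.4]{dk}. Consider a sequence of ASD connections of bounded energy, defined on open sets that exhaust a Riemannian $4$-manifold $Z$. Modulo gauge, a subsequence converges to an ASD connection on $Z$, smoothly on compact sets that avoid finitely many {\em bubble points}. The energy densities converge to that of the limit plus a positive integer mass at each bubble point, and $w_2$ is unchanged.

\item[(B)] {\em Moduli spaces} \cite[Chapters 3--5]{donaldson}, \cite{mmr}. The energy $\kappa$ of an asymptotically trivial instanton lies in $m/4+\Z$. Those of energy $\kappa$ form a metrizable moduli space $M_\kappa(X)$ of virtual dimension $8\kappa-3$, with the usual equivariant Kuranishi charts. A sequence in $M_\kappa(X)$ that converges as in (A) to a point of $M_\kappa(X)$ converges in $M_\kappa(X)$. By Hodge theory there is exactly one reducible instanton for each pair $\pm c_1(L)\equiv e \pmod 2$; it is asymptotically trivial, of energy $|c_1(L)|^2/4$.

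\item[(C)] {\em Generic metrics} \cite[Chapter 3]{fu}, \cite[\S4.3]{dk}, \cite[Chapter 9]{mmr}. An irreducible instanton is irreducible on every ball. For a generic metric on $W$, fixed near $\partial W$, the irreducible part $M^*_\kappa(X)$ is cut out transversely.
\end{enumerate}

In (C) it suffices to vary the metric on $W$ because the Freed--Uhlenbeck argument is local: a nonzero cokernel element annihilating all variations supported in a ball makes the connection reducible on a smaller ball. As $\X$ is countable, we can fix one metric on $W$ that works for all $X$ and $\kappa$.

The quantity on which we descend is the energy plus an integer correction. Choose disjoint closed balls $B_1,\dots,B_{m-2}$ inside $W$, with centers $x_i$. The fibers $E_{x_i}\cong\mathfrak{so}(E_{x_i})$ form a $3$-plane bundle $\mathbb E_i$ over each $M^*_\kappa(X)$. Take a $C^1$-dense sequence of loops in $B_i$ based at $x_i$, with lengths $l_j$ and holonomies $H_j(A)$. Every $a\in\ell^1$ gives a gauge-equivariant function
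$$
A\longmapsto\sum_j a_j\exp(-l_j)\big(H_j(A)-H_j(A)^{-1}\big)\in E_{x_i}
$$
of $A|_{B_i}$. It is smooth for the $C^0$ norm on connections, since the $d$-th derivative of $H_j$ is $O(l_j^d)$. At an irreducible instanton its value ranges over all of $E_{x_i}$ as $a$ varies, by (C).

For each $i$ choose two such functions $u_i,v_i$. Pairs of vectors in $\R^3$ are stratified by rank, with ranks one and zero in codimensions $2$ and $6$. By the Sard--Smale theorem, a generic choice makes the section $(u_i,v_i)_i$ of $\bigoplus_i\mathbb E_i^{\oplus2}$ transverse to every product of these strata, over each of the countably many $M^*_\kappa(X)$. For any instanton $A$, define
\begin{align*}
f(A)&=\#\{\,i : u_i(A),v_i(A)\text{ are linearly independent}\,\},\\
\nu(A)&=\kappa(A)+f(A)\ \ge\ 0.
\end{align*}
(If $m=2$ there are no balls, and $\nu$ is just the energy.) Let $N(X)$ be the subset of $M_{m/4}(X)$ where $f=0$.

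\begin{lemma}\label{L:min}
An asymptotically trivial instanton $A$ on $X\in\X$ with $\nu(A)\le m/4$ lies in $N(X)$. In particular, $\nu(A)=m/4$.
\end{lemma}
\begin{proof}
Otherwise $\kappa(A)=m/4-j$ for an integer $j\ge1$. Then $A$ is irreducible, by~\eqref{E:short} and (B). It makes $m-2-f(A)$ of the pairs dependent, so transversality gives
$$
2m-8j-3\ \ge\ 2\big(m-2-f(A)\big).
$$
Thus $f(A)\ge4j$ and $\nu(A)\ge m/4+3j$, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{L:parity}
For every $X\in\X$, the space $N(X)$ is noncompact.
\end{lemma}
\begin{proof}
By~\eqref{E:short} and (B), $M=M_{m/4}(X)$ has exactly one reducible point. Since $\dim M^*=2m-3$, transversality shows that $N^*=N(X)\cap M^*$ is a $1$-manifold, on which every pair $(u_i,v_i)$ has rank one.

The stabilizer $S^1$ of the reducible acts with weight one on $L$, and the summand $\R$ contributes no deformations or obstructions because $b_1(X)=b^+(X)=0$. So the Kuranishi chart is $\psi^{-1}(0)/S^1$, where $\psi$ is a smooth map from a ball in $\C^{p+1}$ to $\C^q$ that commutes with unit scalars, and $p-q=m-2$. By (C), $\psi$ vanishes transversely away from the origin. Choose a small regular value $s$ of the radius function on both $M^*$ and $N^*$. The link $P\subset M^*$ at radius $s$ is then the transverse zero set of a section of $\mathcal O(1)^{\oplus q}$ over $\CP^p$, and each $\mathbb E_i$ restricts on $P$ to $\mathcal O(\pm1)\oplus\R$.

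The locus where two sections of a $3$-plane bundle are dependent is dual to $w_2$. Writing $\alpha=w_2(\mathcal O(1))$, we get
$$
\#(N^*\cap P)\equiv\langle\alpha^{m-2},[P]\rangle=\langle\alpha^{m-2+q},[\CP^p]\rangle=1\pmod 2.
$$
If $N(X)$ were compact, deleting its points of radius less than $s$ would leave a compact $1$-manifold with an odd number of boundary points.
\end{proof}

The next lemma is where the simple connectivity of $C$ matters.

\begin{lemma}\label{L:loss}
There is an $\eps>0$ with the following property. Let $X\in\X$, and let $A_1,A_2,\dots$ be instantons with $\nu(A_n)\le c$. Assume that either
\begin{enumerate}
\item[(i)] each $A_n$ is an asymptotically trivial instanton on $X$, or
\item[(ii)] each $A_n$ is an instanton on $X[n]$.
\end{enumerate}
Then a subsequence converges as in \textup{(A)} to an instanton $A$ on $X$ with $\nu(A)\le c$. If $A$ is not asymptotically trivial, then $\nu(A)\le c-\eps$.
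\end{lemma}
\begin{proof}
Fix finitely many based loops generating $\pi_1(Y)$. For a connection on a tube, let $\rho(t)$ be the largest distance from the identity, in a bi-invariant metric, of its holonomies around these loops in $\{t\}\times Y$. This is gauge invariant and continuous in $t$. Because $H^1(Y;\R)=0$, the trivial representation is isolated in $\mathrm{Hom}(\pi_1(Y),\SO(3))$. Choose $\delta>0$ so that every flat connection with $\rho\le\delta$ is trivial. There is an $\eps>0$ such that an ASD connection of energy less than $\eps$
\begin{enumerate}
\item[(a)] on $(t-1,t+1)\times Y$ has $\rho(t)\ne\delta$;
\item[(b)] on $\big((t-1,t+1]\times Y\big)\cup C$ has $\rho(t)<\delta$.
\end{enumerate}
If not, apply (A) to counterexamples with energies tending to zero. There are no bubbles, and the limit is flat with $\rho(t)=\delta$ or $\rho(t)\ge\delta$ respectively. The first contradicts the choice of $\delta$, and the second contradicts $\pi_1(C)=1$.

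Now use (A) to pass to a subsequence of the $A_n$ converging to an instanton $A$ on $X$. In case (ii) we use the isometric inclusions $X_{\le n}\subset X[n]$. If $u_i(A),v_i(A)$ are independent, then either the same is true of $A_n$ for all large $n$, or $B_i$ contains a bubble point, which absorbs at least one unit of energy. The balls are disjoint, so for all $R$ beyond the bubble points,
\begin{equation}\label{E:lsc}
\kappa(A|_{X_{\le R}})+f(A)\ \le\ \liminf_n\big(\kappa(A_n|_{X_{\le R}})+f(A_n)\big).
\end{equation}
Letting $R\to\infty$ gives $\nu(A)\le c$.

Suppose that $A$ is not asymptotically trivial. Its energy is finite, so by (A) some sequence of its translates converges to a nontrivial flat connection. Hence $\rho_A(R+1)>\delta$ for arbitrarily large $R$. Fix such an $R$ beyond the bubble points, so that $\rho_{A_n}(R+1)>\delta$ for large $n$.

We claim that these $A_n$ have energy at least $\eps$ outside $X_{\le R}$. Otherwise (a) and the intermediate value theorem keep $\rho_{A_n}(t)$ above $\delta$ as $t$ increases from $R+1$. In case (i) this continues for all $t$, contradicting asymptotic triviality. In case (ii) it continues up to $t=n-1$, contradicting (b). So the right side of~\eqref{E:lsc} is at most $c-\eps$ for arbitrarily large $R$, and $\nu(A)\le c-\eps$.
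\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The $1$-twist spin of $J$ meets an equator of $S^4$ in $J\conn -J$, and Zeeman~\cite{zeeman} proved that every $1$-twist spin is unknotted. This is the classical reason~\cite{sumners} that $J\conn -J$ is doubly slice.

If it is also superslice, Lemma~\ref{L:cob} supplies $C$, and with it the family $\X$. We show by induction on $j\ge1$ that
\begin{equation}\label{E:descent}
\text{every $X\in\X$ carries an instanton with }\nu\le m/4-j\eps.
\end{equation}

For $j=1$, Lemma~\ref{L:parity} gives a sequence in $N(X)$ with no subsequence converging in $N(X)$. Let $A$ be the limit provided by Lemma~\ref{L:loss}(i), with $c=m/4$. If $A$ were asymptotically trivial, it would lie in $N(X)$ by Lemma~\ref{L:min}, and the subsequence would converge there by (B). So it is not, and $\nu(A)\le m/4-\eps$.

Assume~\eqref{E:descent} for $j$. Given $X$, choose on each $X[n]$ an instanton with $\nu\le m/4-j\eps$. Lemma~\ref{L:loss}(ii) gives a limit $A$ on $X$ with $\nu(A)<m/4$. By Lemma~\ref{L:min} it is not asymptotically trivial, so in fact $\nu(A)\le m/4-(j+1)\eps$.

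Thus~\eqref{E:descent} holds for all $j$, which is absurd because $\nu\ge0$.
\end{proof}

Like the original argument, this one uses the slice disk only through the contractibility of its branched cover. It therefore also excludes any slice disk $D$ for $J\conn -J$ with $\pi_1(B^4-D)\cong\Z$: the branched cover of such a disk is simply connected, with connected boundary and Euler characteristic $1$, and so is contractible. We do not know whether Theorem~\ref{T:main} can be deduced from the diagonalization theorem for closed manifolds alone.

\end{document}
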